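\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{{\bf C}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\trho}{\tilde{\rho}}
\newcommand{\tS}{\tilde{\Sigma}}
\newcommand{\bth}{\bar{\theta}}
\newcommand{\be}{\bar{\eta}}
\newcommand{\vol}{{\rm vol}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{question}{Question}
\newtheorem{defn}{Definition}

\begin{document}

\title{Symplectic half-flat manifolds with Hermitian Ricci tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper is concerned with distinguished metrics on symplectic half-flat $6$-manifolds. These are the generalisations of Calabi-Yau threefolds in which the symplectic form and the real part of the complex volume form are closed, but the almost-complex structure $J$ need not be integrable. Such a metric can be Einstein only in the Calabi-Yau case \cite{BV}, and the natural weaker requirement is that the Ricci tensor be $J$-invariant. This is the Euler-Lagrange equation of Blair and Ianu\c{s} \cite{BI}, and Raffero \cite{Ra} showed that its solutions are self-similar for the Type IIA flow of Fei, Phong, Picard and Zhang \cite{FPPZ}. As far as we know, all the compact non-K\"ahler solutions exhibited so far are locally homogeneous: they are twistor spaces \cite{DM,Xu,PR} or solvmanifolds \cite{TV,FPPZ}. The problem is to decide whether there are any others and, if so, to find them all. We show that there are infinitely many which are not locally homogeneous (Theorem 1 and Corollary 1). We also classify the compact solutions for which the determinant of the Nijenhuis tensor does not change sign (Theorem 2). Each is a Calabi-Yau manifold, a twistor space or, up to a finite cover, a bundle of $4$-tori built from a maximal surface in pseudo-hyperbolic space. We have not been able to remove the hypothesis on the sign.

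Section 2 sets out the structure equations and the known examples. Section 3 constructs the torus bundles, using a formula of Donaldson \cite{Do} for space-like surfaces and the maximal surfaces of Collier, Tholozan and Toulisse \cite{CTT}. The closest earlier idea is due to Ball \cite{Ba}, who obtained extremally Ricci-pinched $G_{2}$-structures from maximal submanifolds of a quadric in $\bR^{3,3}$, building on Baraglia \cite{Bar}. In Section 4 we prove an integral formula, by pairing the exterior derivative of the complex volume form with the curvature of an eigenbundle of the Nijenhuis tensor. Section 5 deduces the classification, and Section 6 discusses geometric flows and the remaining case.

\section{Basics}
\subsection{Symplectic half-flat structures}

All manifolds are connected. An $SU(3)$-structure on a $6$-manifold $N$ is a pair of forms $(\omega,\rho)$ which is equivalent at each point to the pair
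$$ \tfrac{i}{2}\sum dz_{j}\wedge d\bar{z}_{j}\ ,\qquad {\rm Re}(dz_{1}dz_{2}dz_{3}) $$
on $\bC^{3}$. It determines an almost-complex structure $J$, a metric $g$ and a $3$-form $\trho$ corresponding to ${\rm Im}(dz_{1}dz_{2}dz_{3})$. The structure is {\it symplectic half-flat} if $d\omega=0$ and $d\rho=0$. In that case
\begin{equation} d\trho=\sigma\wedge\omega \label{eq:sigma}\end{equation}
for a unique real primitive $(1,1)$-form $\sigma$. We take two facts from \cite{BV} and \cite{PR}, with norms normalised so that $\vert\omega\vert^{2}=3$.
\begin{enumerate}
\item The scalar curvature of $g$ is $-\frac{1}{2}\vert\sigma\vert^{2}$.
\item The Ricci tensor is $J$-invariant if and only if
\begin{equation} d\sigma=\tfrac{1}{4}\vert\sigma\vert^{2}\rho. \label{eq:crit}\end{equation}
\end{enumerate}

\begin{defn} A symplectic half-flat structure is called critical if it satisfies (\ref{eq:crit}).
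\end{defn}

The exterior derivative of (\ref{eq:crit}) shows that $\vert\sigma\vert$ is constant for a critical structure. Notice also that if $(\omega,\rho)$ is critical then so is $(\omega,-\rho)$, with the same $J$ and $g$ and with $\sigma$ replaced by $-\sigma$.

\subsection{Structure equations}

Work with local unitary frames $e_{i}$ for the $(1,0)$ tangent bundle whose dual coframes $\theta^{i}$ satisfy
$$ \omega=\tfrac{i}{2}\sum\theta^{j}\wedge\bth^{j}\ ,\qquad \theta^{1}\wedge\theta^{2}\wedge\theta^{3}=-\trho+i\rho. $$
Let $\Gamma=(\Gamma^{i}_{j})$ be the matrix of the canonical connection $\nabla$, the unitary connection whose torsion has no $(1,1)$ part. Since $d\omega=0$ the torsion has type $(0,2)$, so for some endomorphism $S$ we have
\begin{equation} d\theta^{i}=-\sum_{j}\Gamma^{i}_{j}\wedge\theta^{j}+\Theta^{i}\ ,\qquad \Theta^{i}=\tfrac{1}{2}\sum_{j,k,l} S^{i}_{l}\,\epsilon_{ljk}\,\bth^{j}\wedge\bth^{k}. \label{eq:struct}\end{equation}
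Up to a constant factor, $\Theta$ is the Nijenhuis tensor. Use (\ref{eq:struct}) to compute $d(\theta^{1}\theta^{2}\theta^{3})$ and compare with (\ref{eq:sigma}). The $(3,1)$ part gives ${\rm Tr}\,\Gamma=0$. The $(2,2)$ part shows that $S$ is Hermitian and trace-free, with
$$ \sigma=2i\sum S^{i}_{j}\,\theta^{j}\wedge\bth^{i}. $$
We write $\lambda_{1},\lambda_{2},\lambda_{3}$ for the eigenvalues of $S$. The real function $\det S$ is what we mean by the {\it determinant of the Nijenhuis tensor}. It is a positive multiple of $\sigma^{3}/\omega^{3}$.

The covariant derivative of $S$ has the form
\begin{equation} \nabla S^{i}_{j}=\sum_{k}\left(C^{i}_{jk}\theta^{k}+\overline{C^{j}_{ik}}\,\bth^{k}\right). \label{eq:C}\end{equation}
The torsion contributes only to the $(3,0)$ and $(0,3)$ parts of $d\sigma$, so the $(2,1)$ part is $2i\sum C^{i}_{jk}\theta^{k}\theta^{j}\bth^{i}$. For a critical structure this vanishes. Together with ${\rm Tr}\,S=0$ this gives
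\begin{equation} C^{i}_{jk}=C^{i}_{kj}\ ,\qquad \sum_{j}C^{j}_{kj}=\sum_{j}C^{j}_{jk}=0. \label{eq:codazzi}\end{equation}

\subsection{Examples}

\begin{enumerate}
\item A Calabi-Yau structure is critical, with $\sigma=0$.
\item Let $X$ be an oriented Einstein $4$-manifold with negative scalar curvature and $W^{+}=0$. Its twistor space, with the Eells-Salamon almost-complex structure, carries a critical structure \cite{DM,Xu}. The eigenvalues of $S$ are proportional to $(2,-1,-1)$. The compact examples known have $X$ real or complex hyperbolic. Podest\`a and Raffero \cite{PR} found all the invariant symplectic half-flat structures on the corresponding homogeneous spaces $SO(4,1)/U(2)$ and $SU(2,1)/T^{2}$, and showed that they are critical.
\item The solvmanifold of Tomassini and Vezzoni \cite{TV}, which is a $T^{4}$-bundle over $T^{2}$, carries a locally homogeneous critical structure (see \cite{FPPZ}). This is the flat case of the construction in the next section.
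\end{enumerate}

\section{Torus bundles}
\subsection{Space-like surfaces}

Let $\omega_{0}$ be the standard symplectic form on $\bR^{4}$. Define a bilinear form on the constant $2$-forms by $a\wedge b=\langle a,b\rangle\,\omega_{0}^{2}$, and let $E$ be the orthogonal complement of $\omega_{0}$. This has signature $(2,3)$, and $Sp(4,\bR)$ acts on it through the double cover $Sp(4,\bR)\rightarrow SO_{0}(2,3)$. The positive $2$-planes in $E$ correspond to the complex structures compatible with $\omega_{0}$. If $z_{2},z_{3}$ are unitary co-ordinates for such a complex structure, the plane has an orthonormal basis $a_{1},a_{2}$ with
\begin{equation} dz_{2}dz_{3}=a_{1}-ia_{2}. \label{eq:plane}\end{equation}
We orient it by this basis. Its orthogonal complement in $E$ consists of the anti-self-dual forms, which are the primitive $(1,1)$-forms, and on these $\vert a\vert^{2}=-2\langle a,a\rangle$.

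Let $\tS$ be a simply connected surface and $F:\tS\rightarrow E$ a space-like immersion. It induces a metric $g_{F}$, an orientation and an area form $\vol_{F}$ on $\tS$. We can also regard $F$ as a $2$-form on $\tS\times\bR^{4}$, and we set
\begin{equation} \omega=\omega_{0}+\vol_{F}\ ,\qquad \rho=dF. \label{eq:ansatz}\end{equation}
Let $\Delta F$ be the trace of the Hessian of $F$, which is the mean curvature vector. The expression for $d\trho$ behind the next statement is Lemma 2 of \cite{Do}.

\begin{lem} The pair (\ref{eq:ansatz}) is a symplectic half-flat structure with $\sigma=\Delta F$.
\end{lem}

To check this take oriented isothermal co-ordinates $s_{1},s_{2}$, which we may suppose orthonormal at a given point. By (\ref{eq:plane}), applied to $\partial_{1}F$ and $\partial_{2}F$, the forms (\ref{eq:ansatz}) agree at that point with the standard model, with $dz_{1}=ds_{1}+i\,ds_{2}$. They are obviously closed. Throughout the chart we have
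$$ \trho=ds_{2}\wedge\partial_{1}F-ds_{1}\wedge\partial_{2}F, $$
so $d\trho=\vol_{F}\wedge\Delta F=\Delta F\wedge\omega$. Since $\Delta F$ is normal to the surface, it is a primitive $(1,1)$-form. This proves the Lemma.

\

Now let $Q\subset E$ be the quadric $\langle a,a\rangle=-1$. It is a double cover of the pseudo-hyperbolic space $H^{2,2}$. A space-like surface in $Q$ is {\it maximal} if its mean curvature in $Q$ vanishes, which is the equation $\Delta F=2F$.

\begin{prop} If $F$ is a maximal surface in $Q$ then the structure (\ref{eq:ansatz}) is critical, with $\det S=0$. Its Ricci tensor is the pull-back of $-2g_{F}$.
\end{prop}

In this case $\sigma=2F$, so $\sigma^{3}=0$, $\vert\sigma\vert^{2}=8$ and $d\sigma=2\rho$, which is (\ref{eq:crit}). The metric is $g_{F}+h_{s}$, where $h_{s}$ is a family of Euclidean metrics on $\bR^{4}$ compatible with $\omega_{0}$. Translations and the map $-1$ on $\bR^{4}$ are isometries, so the Ricci tensor has no mixed component. Since $\det h_{s}$ is constant, the standard formula for such a metric gives $-\frac{1}{2}{\rm div}(h^{-1}dh)$ for the vertical Ricci endomorphism. This is symmetric and lies in $\mathfrak{sp}(4,\bR)$, so it anticommutes with $J$. But it also commutes with $J$, so it is zero. The horizontal component is $J$-invariant with trace $-4$, which completes the proof.

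\

If we multiply $F$ by a positive constant we get the same structure, up to an overall scale and a dilation of $\bR^{4}$. So this is also critical.

\subsection{Compact examples}

Let $\Sigma$ be a closed surface of genus $p\geq 2$, with universal cover $\tS$, oriented by an area form $\chi$. A homomorphism $\alpha:\pi_{1}(\Sigma)\rightarrow Sp(4,\bZ)$ defines a compact symplectic manifold
$$ N_{\alpha}=(\tS\times\bR^{4}/\bZ^{4})/\pi_{1}(\Sigma)\ ,\qquad \omega=\omega_{0}+\chi. $$
Choose a positive $2$-plane sub-bundle $P$ of the flat bundle over $\Sigma$ with fibre $E$. Its Euler number $e(P)$ is the Toledo invariant of $\alpha$. This satisfies $\vert e(P)\vert\leq 2p-2$, and $\alpha$ is called {\it maximal} if equality holds. By (\ref{eq:plane}) the canonical bundle along the fibres is the pull-back of $P$. Thus $c_{1}(N_{\alpha},\omega)$ is the pull-back of the class of degree $2-2p-e(P)$ on $\Sigma$. Since the bundle has a section, $c_{1}$ vanishes exactly when $\alpha$ is maximal and $\chi$ defines the appropriate orientation.

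\begin{thm} Suppose that $c_{1}(N_{\alpha},\omega)=0$. Then, possibly after replacing $\Sigma$ by a double cover, there is a $3$-form $\rho$ such that $(\omega,\rho)$ is a critical symplectic half-flat structure on $N_{\alpha}$ with $\sigma\neq 0$. If the image of $\alpha$ is Zariski dense in $Sp(4,\bR)$ then the metric is not locally homogeneous.
\end{thm}

Collier, Tholozan and Toulisse \cite{CTT} prove that for any maximal representation of $\pi_{1}(\Sigma)$ in $SO_{0}(2,n+1)$ there is a unique equivariant maximal space-like embedding of $\tS$ in $H^{2,n}$. We apply this with $n=2$ and lift to a map $F:\tS\rightarrow Q$. The lift is equivariant up to sign, so it is equivariant for a subgroup of index at most $2$, to which we pass. Then the forms (\ref{eq:ansatz}) descend to $N_{\alpha}$. The derivative of $F$ identifies $T\Sigma$ with a positive sub-bundle. Since the Euler number is non-zero, the hypothesis on $c_{1}$ implies that $\vol_{F}$ and $\chi$ define the same orientation. Multiply $F$ by a constant so that they have the same integral. By Moser's theorem we can then compose $F$ with the lift of a diffeomorphism isotopic to the identity to get $\vol_{F}=\chi$. The first assertion now follows from Proposition 1.

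For the second, suppose that the metric is locally homogeneous. A complete, simply connected, locally homogeneous manifold is homogeneous \cite{Si}, so the isometries of $\tS\times\bR^{4}$ act transitively. By Proposition 1 they preserve the horizontal and vertical distributions. So each is a product of a map of $\tS$ and a map of $\bR^{4}$, and the latter takes one Euclidean metric to another and is affine. Let ${\cal H}$ be the set of all the metrics $h_{s}$ and let $G\subset GL(4,\bR)$ be its stabiliser. We have shown that $G$ acts transitively on ${\cal H}$.

The set ${\cal H}$ is closed in the space of Euclidean metrics, being the orbit of a compact set under a subgroup of $Sp(4,\bZ)$. So $G$ is a Lie group. Since ${\cal H}$ is connected and is not a point, the Lie algebra $\mathfrak{g}$ is non-zero. It lies in $\mathfrak{sl}(4,\bR)$ because the $h_{s}$ all have the same determinant. It is normalised by the image of $\alpha$, and hence by $Sp(4,\bR)$. Now $\mathfrak{sl}(4,\bR)$ is the sum of the inequivalent irreducible representations $\mathfrak{sp}(4,\bR)$ and $E$, and the second is not a subalgebra. Thus $G$ contains $Sp(4,\bR)$, and ${\cal H}$ is the whole $6$-dimensional space of compatible metrics. This is impossible for the smooth image of a surface, and the Theorem is proved.

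\begin{cor} There are infinitely many homotopy types of compact $6$-manifolds which carry non-K\"ahler symplectic half-flat structures that have $J$-invariant Ricci tensor and are not locally homogeneous.
\end{cor}

Audibert \cite{Au} shows that there are Zariski dense maximal representations of closed surface groups in $Sp(4,\bZ)$ (see also \cite{LT}). Both properties persist on subgroups of finite index, so Theorem 1 applies over surfaces of arbitrarily large genus. The genus is determined by $\pi_{1}(N_{\alpha})$, since $\bZ^{4}$ is its largest abelian normal subgroup.

\section{An integral formula}

On a compact manifold the product of $d\trho$ with any closed $2$-form has integral zero. In \cite{Do} this is applied to a taming symplectic form. Here we apply it to the curvature of a line bundle.

Consider a critical structure and suppose that $\lambda_{1}$ is everywhere a simple eigenvalue of $S$. Then it is a smooth function, and its eigenspaces form a line bundle $L$. Projection of $\nabla$ gives a connection on $L$, with curvature a closed $2$-form $\Phi$. We write $\sum\Phi_{k\bar{l}}\,\theta^{k}\wedge\bth^{l}$ for the $(1,1)$ part of $\Phi$, and $\Box=\sum\nabla_{\bar{l}}\nabla_{l}$.

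\begin{prop} In a frame which diagonalises $S$ at a given point, with $e_{1}\in L$, we have
\begin{equation}
\Box\lambda_{1}+\sum_{l}\lambda_{l}\Phi_{l\bar{l}}=\sum_{j=2,3}\ \sum_{l=1}^{3}\frac{(\lambda_{1}-\lambda_{j}+\lambda_{l})\vert C^{1}_{jl}\vert^{2}+(\lambda_{1}-\lambda_{j}-\lambda_{l})\vert C^{j}_{1l}\vert^{2}}{(\lambda_{1}-\lambda_{j})^{2}}.
\label{eq:main}\end{equation}
\end{prop}

Let $R=d\Gamma+\Gamma\wedge\Gamma$ and write $\sum R^{i}_{jk\bar{l}}\,\theta^{k}\wedge\bth^{l}$ for the $(1,1)$ part of $R^{i}_{j}$. The proof consists of computing the sum $\sum\lambda_{l}R^{1}_{1l\bar{l}}$ in two ways.

We begin with the Bianchi identity $\sum_{j} R^{i}_{j}\wedge\theta^{j}=d_{\nabla}\Theta^{i}$. The terms on the right involving $\nabla S$ have types $(1,2)$ and $(0,3)$. So for $i=1$ the $(2,1)$ part is
$$ \sum R^{1}_{jk\bar{l}}\,\theta^{j}\theta^{k}\bth^{l}=\lambda_{1}\left(\lambda_{2}\,\theta^{3}\theta^{1}\bth^{3}-\lambda_{3}\,\theta^{1}\theta^{2}\bth^{2}\right), $$
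and the other two equations are cyclic permutations of this. Hence, for distinct $i,j,k$,
$$ R^{i}_{ij\bar{j}}=R^{i}_{ji\bar{j}}-\lambda_{i}\lambda_{k}. $$
Since $R$ is skew-Hermitian we have $\overline{R^{i}_{jk\bar{l}}}=R^{j}_{il\bar{k}}$. It follows that for $j=2,3$ the number $M_{j}=R^{1}_{j1\bar{j}}$ is real and equal to $R^{j}_{1j\bar{1}}$. So when $\{j,k\}=\{2,3\}$,
$$ R^{1}_{1j\bar{j}}=M_{j}-\lambda_{1}\lambda_{k}\ ,\qquad R^{j}_{j1\bar{1}}=M_{j}-\lambda_{2}\lambda_{3}. $$
As $R$ is trace-free, $R^{1}_{11\bar{1}}=2\lambda_{2}\lambda_{3}-M_{2}-M_{3}$. The cubic terms cancel in our sum, leaving
\begin{equation} \sum_{l}\lambda_{l}R^{1}_{1l\bar{l}}=\sum_{j=2,3}(\lambda_{j}-\lambda_{1})M_{j}. \label{eq:step1}\end{equation}

Next we commute derivatives of $S$. Because the torsion has no $(1,1)$ part,
$$ \nabla_{k}\overline{C^{j}_{il}}-\nabla_{\bar{l}}\,C^{i}_{jk}=(\lambda_{j}-\lambda_{i})R^{i}_{jk\bar{l}}. $$
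Put $i=k=1$ and $l=j$, and sum over $j$. By (\ref{eq:codazzi}) the first term on the left sums to zero and the second to $-(\Box S)^{1}_{1}$. So $-(\Box S)^{1}_{1}$ is equal to (\ref{eq:step1}). The usual formula for the second derivative of a simple eigenvalue now gives
\begin{equation} \sum_{l}\lambda_{l}R^{1}_{1l\bar{l}}=-\Box\lambda_{1}+\sum_{j=2,3}\sum_{l}\frac{\vert C^{1}_{jl}\vert^{2}+\vert C^{j}_{1l}\vert^{2}}{\lambda_{1}-\lambda_{j}}. \label{eq:step2}\end{equation}

For the other computation choose the frame so that $e_{1}$ lies in $L$ at all nearby points. Then
$$ \Phi=d\Gamma^{1}_{1}=R^{1}_{1}+\sum_{j=2,3}\Gamma^{1}_{j}\wedge\overline{\Gamma^{1}_{j}}, $$
and at the given point $\nabla S^{1}_{j}=(\lambda_{j}-\lambda_{1})\Gamma^{1}_{j}$ for $j=2,3$. By (\ref{eq:C}),
$$ \Phi_{l\bar{l}}=R^{1}_{1l\bar{l}}+\sum_{j=2,3}\frac{\vert C^{1}_{jl}\vert^{2}-\vert C^{j}_{1l}\vert^{2}}{(\lambda_{1}-\lambda_{j})^{2}}. $$
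Multiplying by $\lambda_{l}$, summing and using (\ref{eq:step2}), we obtain (\ref{eq:main}).

\begin{cor} Suppose that a critical structure on a compact manifold has $\sigma\neq 0$ and $\det S\geq 0$. Then the eigenvalues of $S$ are constant and, with a suitable ordering, one of the following holds.
\begin{enumerate}
\item $\lambda_{1}>0>\lambda_{2},\lambda_{3}$, and the eigenbundle $L$ of $\lambda_{1}$ is parallel.
\item $\lambda_{1}=-\lambda_{2}>0$ and $\lambda_{3}=0$, and all the $C^{i}_{jk}$ vanish except possibly $C^{3}_{11}$ and $C^{3}_{22}$.
\end{enumerate}
\end{cor}

Since $S$ is trace-free and nowhere zero, the hypothesis means that it has one positive eigenvalue $\lambda_{1}$, with $\lambda_{2},\lambda_{3}\leq 0$. So Proposition 2 applies everywhere. Up to constant factors, the two terms on the left of (\ref{eq:main}) correspond to the $6$-forms
$$ d(\partial\lambda_{1})\wedge\omega^{2}\qquad{\rm and}\qquad \Phi\wedge\sigma\wedge\omega=\Phi\wedge d\trho. $$
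Both are exact, so the right hand side has integral zero. Using $\sum\lambda_{l}=0$, and writing $\{j,k\}=\{2,3\}$, the numerators for $l=1,j,k$ are respectively
\begin{gather*}
(2\lambda_{1}-\lambda_{j})\vert C^{1}_{j1}\vert^{2}-\lambda_{j}\vert C^{j}_{11}\vert^{2},\\
\lambda_{1}\vert C^{1}_{jj}\vert^{2}+(\lambda_{1}-2\lambda_{j})\vert C^{j}_{1j}\vert^{2},\\
-2\lambda_{j}\vert C^{1}_{jk}\vert^{2}+2\lambda_{1}\vert C^{j}_{1k}\vert^{2}.
\end{gather*}
Every term here is non-negative, so every term is zero. In particular $C^{1}_{j1}$ and $C^{j}_{1j}$ vanish. By (\ref{eq:codazzi}) it follows that $\nabla_{l}\lambda_{1}=C^{1}_{1l}=0$ for all $l$. Thus $\lambda_{1}$ is constant. So are the other eigenvalues, because ${\rm Tr}\,S$ and ${\rm Tr}\,S^{2}$ are constant.

If $\lambda_{2}$ and $\lambda_{3}$ are both negative then all the $C^{1}_{jl}$ and $C^{j}_{1l}$ vanish. So $\Gamma^{1}_{j}=0$ and $L$ is parallel. If $\lambda_{3}=0$ the same components vanish, except possibly $C^{3}_{11}$. In this case we can also apply the argument to $(\omega,-\rho)$, which interchanges the indices $1$ and $2$. Finally $C^{3}_{3l}=\nabla_{l}\lambda_{3}=0$. This gives the second alternative.

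\section{Classification}

We can now state the second main result.

\begin{thm} Let $(\omega,\rho)$ be a critical symplectic half-flat structure on a compact manifold $N$, and suppose that the determinant of the Nijenhuis tensor does not change sign. Then one of the following holds.
\begin{enumerate}
\item The structure is Calabi-Yau.
\item $(N,J)$ is the Eells-Salamon twistor space of a compact Einstein $4$-manifold $X$ with negative scalar curvature and $W^{+}=0$. The form $\omega$ is a multiple of the standard twistor symplectic form plus the pull-back of a closed anti-self-dual form on $X$ of constant length, possibly zero.
\item After rescaling, the universal cover of $N$ is $\tS\times\bR^{4}$ with the structure (\ref{eq:ansatz}) defined by a complete maximal surface in $Q$. A finite cover of $N$ is a bundle over a closed surface, whose fibres are tori covered by the $\bR^{4}$ factor.
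\end{enumerate}
\end{thm}

If $\sigma=0$ we are in the first case. Otherwise, changing the sign of $\rho$ if necessary, we can apply Corollary 2. The first alternative there is treated in 5.1, and the second in 5.2 and 5.3. Since the eigenvalues are constant we can use local frames in which $S$ is diagonal. In such a frame
\begin{equation} \nabla S^{i}_{j}=(\lambda_{j}-\lambda_{i})\Gamma^{i}_{j}. \label{eq:Gamma}\end{equation}

\subsection{The non-degenerate case}

Suppose that $\lambda_{1}>0>\lambda_{2},\lambda_{3}$, so that $\Gamma^{1}_{2}=\Gamma^{1}_{3}=0$. Set $\eta^{i}=\vert\lambda_{j}\lambda_{k}\vert^{1/2}\theta^{i}$ for distinct $i,j,k$. We claim that (\ref{eq:struct}) takes the form
\begin{equation}
\begin{aligned}
d\eta^{1}&=-\Gamma^{1}_{1}\wedge\eta^{1}+\be^{2}\wedge\be^{3},\\
d\eta^{2}&=-\Gamma^{2}_{2}\wedge\eta^{2}-\gamma\wedge\eta^{3}+\be^{1}\wedge\be^{3},\\
d\eta^{3}&=-\Gamma^{3}_{3}\wedge\eta^{3}+\bar{\gamma}\wedge\eta^{2}-\be^{1}\wedge\be^{2},
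\end{aligned}\label{eq:tw}
\end{equation}
for some complex $1$-form $\gamma$. If $\lambda_{2}=\lambda_{3}$ we take $\gamma=\Gamma^{2}_{3}$. If not, (\ref{eq:C}) and (\ref{eq:Gamma}) show that $\Gamma^{2}_{3}$ is a combination of $\theta^{3}$ and $\bth^{2}$. It then contributes a multiple of $\be^{2}\wedge\eta^{3}$ to $d\eta^{2}$ and a multiple of $\be^{3}\wedge\eta^{2}$ to $d\eta^{3}$. These terms are reproduced by a suitable combination $\gamma$ of $\be^{2}$ and $\eta^{3}$.

The exterior derivative of the first equation shows that the imaginary form $d\Gamma^{1}_{1}-\eta^{2}\wedge\be^{2}-\eta^{3}\wedge\be^{3}$ has zero product with $\eta^{1}$. It is therefore a multiple of $\eta^{1}\wedge\be^{1}$. Differentiating again and taking the $(3,0)$ part fixes the multiple:
\begin{equation} d\Gamma^{1}_{1}=2\,\eta^{1}\wedge\be^{1}+\eta^{2}\wedge\be^{2}+\eta^{3}\wedge\be^{3}. \label{eq:tw2}\end{equation}
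By (\ref{eq:tw}) the equations $\eta^{2}=\eta^{3}=0$ define a foliation by surfaces. Its leaves are complete and oriented, and by (\ref{eq:tw2}) they have curvature $4$ in the metric $\vert\eta^{1}\vert^{2}$. So they are spheres, and they are the fibres of a fibration of $N$ over a compact $4$-manifold $X$.

The map $(z_{2},z_{3})\mapsto(w\bar{z}_{3},-w\bar{z}_{2})$ is skew-symmetric for each $w\in\bC$. Thus the last two equations of (\ref{eq:tw}) say that $\vert\eta^{2}\vert^{2}+\vert\eta^{3}\vert^{2}$ descends to a metric on $X$, and they display its Levi-Civita connection. The connection on $\Lambda^{+}$ has components $\Gamma^{2}_{2}+\Gamma^{3}_{3}=-\Gamma^{1}_{1}$ and $\eta^{1}$. Each point of $N$ defines an orthogonal complex structure on the tangent space of $X$ below it, so we have a map from $N$ to the twistor space of $X$. The vertical part of its derivative is given by $\eta^{1}$. So it is a covering on each sphere, and hence a diffeomorphism.

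The horizontal part of (\ref{eq:tw2}) says that the curvature operator of $X$ takes every self-dual form to the same constant multiple of itself. Thus $X$ is Einstein and $W^{+}=0$. The scalar curvature is negative: the horizontal part of $d(\Gamma^{2}_{2}+\Gamma^{3}_{3})$ is $-\eta^{2}\wedge\be^{2}-\eta^{3}\wedge\be^{3}$, with sign opposite to that for a round sphere. Of the two natural almost-complex structures on the twistor space, $J$ is the non-integrable one.

Finally, the standard symplectic form is a multiple of $i\,d\Gamma^{1}_{1}$. Since $\sum\lambda_{l}=0$, the form $\omega$ is a constant linear combination of this and $i(\eta^{2}\wedge\be^{2}-\eta^{3}\wedge\be^{3})$. If the second form occurs then it is closed. It is also horizontal, so it descends to $X$, where it is anti-self-dual and of constant length. This gives the second case of Theorem 2.

\subsection{The degenerate case}

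Now suppose that $\lambda_{3}=0$, and rescale so that $\vert\sigma\vert^{2}=8$. By Corollary 2 and (\ref{eq:Gamma}), the form $\Gamma^{1}_{2}$ vanishes, $\Gamma^{3}_{1}$ is a multiple of $\theta^{1}$ and $\Gamma^{3}_{2}$ is a multiple of $\theta^{2}$. So for some functions $a,b$ we have
\begin{equation}
\begin{aligned}
d\theta^{1}&=-\Gamma^{1}_{1}\wedge\theta^{1}+a\,\bth^{1}\wedge\theta^{3}+\lambda_{1}\bth^{2}\wedge\bth^{3},\\
d\theta^{2}&=-\Gamma^{2}_{2}\wedge\theta^{2}+b\,\bth^{2}\wedge\theta^{3}+\lambda_{2}\bth^{3}\wedge\bth^{1},\\
d\theta^{3}&=-\Gamma^{3}_{3}\wedge\theta^{3}.
\end{aligned}\label{eq:deg}
\end{equation}
Thus the orthogonal distributions $\{\theta^{1}=\theta^{2}=0\}$ and $\{\theta^{3}=0\}$ are both integrable. The last equation says that $\vert\theta^{3}\vert^{2}$ is a transverse metric for the second foliation, so the first is totally geodesic. For a complete manifold with a totally geodesic foliation whose orthogonal complement is integrable, Blumenthal and Hebda \cite{BH} show that the universal cover is a smooth product, with the two foliations given by the factors. So the universal cover of $N$ is $\tS\times Y$, with metric $g_{\Sigma}+h_{s}$. Here $g_{\Sigma}$ is a complete metric on the surface $\tS$, and $h_{s}$ is a family of complete metrics on the simply connected $4$-manifold $Y$.

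Write $\omega_{j}=\frac{i}{2}\theta^{j}\wedge\bth^{j}$. Then $\omega_{3}$ is the area form of $g_{\Sigma}$. So $\omega_{Y}=\omega_{1}+\omega_{2}$ is closed, and is pulled back from $Y$. The form $F=\frac{1}{2}\sigma=\omega_{1}-\omega_{2}$ is a family of $2$-forms on $Y$ parametrised by $\tS$, and (\ref{eq:crit}) says that $\rho=dF$. Since $\rho$ restricts to zero on the copies of $Y$, each of these $2$-forms is closed. In co-ordinates $s_{1},s_{2}$ on $\tS$ we then have $\rho=\sum ds_{m}\wedge\partial_{m}F$, and comparison with the standard model gives
\begin{equation} \partial_{m}F\wedge\omega_{Y}=0\ ,\qquad \partial_{m}F\wedge\partial_{n}F=(g_{\Sigma})_{mn}\ \omega_{Y}^{2}. \label{eq:gram}\end{equation}

\begin{lem} The metrics $h_{s}$ are flat and all have the same Levi-Civita connection. The forms $\omega_{Y}$ and $F(s)$ are parallel for this connection.
\end{lem}

Fix a point $s$ and take geodesic co-ordinates centred there. Then $\omega_{Y},\partial_{1}F,\partial_{2}F$ is a standard triple of closed self-dual forms for $h_{s}$. So $h_{s}$ is hyperk\"ahler, and in particular Ricci-flat. On the other hand, restricting (\ref{eq:deg}) to $\theta^{3}=0$ shows that $\omega_{1}$ and $\omega_{2}$ are parallel on $Y$. Thus $h_{s}$ is locally a product of two surfaces, and it follows that $(Y,h_{s})$ is Euclidean space.

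The second derivatives $\partial_{m}\partial_{n}F$ are closed forms on $Y$. Differentiating (\ref{eq:gram}) shows that at the point $s$ they are anti-self-dual, so they are harmonic. They are bounded, because they are the components of a tensor on the compact manifold $N$. By Liouville's theorem they are parallel. Now the metric is determined pointwise by $\omega_{Y}$ and the plane spanned by $\partial_{1}F,\partial_{2}F$, so the derivatives $\partial_{m}h$ are parallel too. This means that the derivative of the Levi-Civita connection of $h$ vanishes at $s$. Since $s$ was arbitrary, the Lemma follows.

\

We can therefore identify $(Y,\omega_{Y})$ with $(\bR^{4},\omega_{0})$ in such a way that $F$ becomes a map from $\tS$ to $Q$. By (\ref{eq:gram}) it is a space-like immersion inducing $g_{\Sigma}$, and our structure is (\ref{eq:ansatz}). Lemma 1 gives $\Delta F=\sigma=2F$, so $F$ is maximal.

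\subsection{Compactness of the fibres}

It remains to show that the copies of $\bR^{4}$ close up in $N$. The projection of $\tS$ to a positive plane in $E$ does not decrease lengths, so by completeness it is a diffeomorphism. Thus $\tS$ is a properly embedded plane in $Q$. A covering transformation acts on $\bR^{4}$ by an affine map with linear part in $Sp(4,\bR)$, and it acts on $\tS\subset E$ through this linear part. So $\pi=\pi_{1}(N)$ is a discrete subgroup of $Sp(4,\bR)\ltimes\bR^{4}$.

Let $G$ be the closure of the group of linear parts. It acts isometrically on $\tS$, and the action is properly so because $G$ permutes the metrics $h_{s}$. Hence $\pi$ is a cocompact lattice in $G\ltimes\bR^{4}$.

\begin{lem} The group $G$ is discrete.
\end{lem}

The first step is a familiar one in generalisations of Bieberbach's theorem (compare \cite{CD}). Let $G_{0}$ be the identity component of $G$, and let $\pi_{0}\subset\pi$ be the normal subgroup of elements with linear part in $G_{0}$. These linear parts are dense in $G_{0}$, so $\pi_{0}$ is generated by elements whose linear parts lie in any given neighbourhood of the identity. The Zassenhaus lemma (\cite{Rag}, Theorem 8.16) says that a discrete subgroup of a Lie group, generated by elements sufficiently close to the identity, lies in a connected nilpotent subgroup. Conjugation by a dilation makes the translation parts of any finite set of our generators as small as we please. So each such set generates a nilpotent group of bounded class, and $\pi_{0}$ is nilpotent.

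A nilpotent group of affine maps has a unique maximal invariant affine subspace on which it acts unipotently \cite{FGH}. Let $A$ be this subspace for $\pi_{0}$. It is preserved by $\pi$, so $(\tS\times A)/\pi$ is a submanifold of $N$ which is homotopy equivalent to $N$. This forces $A=\bR^{4}$, so $G_{0}$ is unipotent. In particular $G_{0}$ has no non-trivial compact subgroup and acts freely on $\tS$, and $F$ is polynomial along the orbits of its one-parameter subgroups.

We now use a theorem of Labourie and Toulisse \cite{LaT}. A complete maximal surface in $H^{2,n}$ has non-positive curvature, and if the curvature vanishes somewhere then it is a Barbot surface. In suitable Euclidean co-ordinates a Barbot surface is
\begin{equation} F(x,y)=e^{\sqrt{2}x}v_{1}+e^{-\sqrt{2}x}v_{2}+e^{\sqrt{2}y}v_{3}+e^{-\sqrt{2}y}v_{4}, \label{eq:barbot}\end{equation}
with linearly independent vectors $v_{i}$.

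If $G_{0}$ has dimension $2$ then it is abelian and simply transitive, so $\tS$ is flat. Suppose that it has dimension $1$. The group $G\ltimes\bR^{4}$ contains a lattice, so it is unimodular. Since $G$ acts on $\bR^{4}$ with determinant $1$, it preserves a generator of the Lie algebra of $G_{0}$ up to sign. The corresponding Killing field is then bounded, by cocompactness. In non-positive curvature a bounded Killing field is parallel, so again $\tS$ is flat. In both cases $G_{0}$ acts by translations. But (\ref{eq:barbot}) is not polynomial along any line. So $G_{0}$ is trivial, as asserted.

\

By Selberg's lemma $G$ has a torsion-free subgroup $G'$ of finite index. The corresponding finite cover of $N$ fibres over the closed surface $\tS/G'$. The fibre is a compact quotient of $\bR^{4}$ by translations, so it is a torus. This completes the proof of Theorem 2.

\

{\bf Remarks}
\begin{itemize}
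\item In the third case of Theorem 2 the tangent bundle of the base is a positive sub-bundle of the flat bundle with fibre $E$. So if the base has genus at least $2$ the monodromy is a maximal representation preserving a lattice, as in Theorem 1. If the base is a torus then the Gauss-Bonnet formula shows that $F$ is the surface (\ref{eq:barbot}), and the structure is locally homogeneous.
\item The hypothesis of Theorem 2 holds if the Nijenhuis tensor is everywhere non-degenerate, and then $N$ is a twistor space. It also holds if the Nijenhuis tensor is everywhere degenerate, or if the structure is locally homogeneous.
\end{itemize}

\section{Flows and a question}

The Type IIA flow \cite{FPPZ} for a closed primitive positive $3$-form $\varphi$, with $\omega$ fixed, is
$$ \frac{\partial\varphi}{\partial t}=d\Lambda d\left(\vert\varphi\vert^{2}\tilde{\varphi}\right), $$
where $\Lambda$ is contraction with $\omega$. For a structure as in Proposition 1 we have $\vert\rho\vert^{2}=4$ and $d\Lambda d\trho=d\sigma=2\rho$. In agreement with \cite{Ra}, the solution starting at $\rho$ is $(1-16t)^{-1/2}\rho$. Corollary 1 therefore gives compact ancient self-similar solutions of this flow which are not locally homogeneous.

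Since ${\rm Tr}\,\Gamma=0$, the Chern-Ricci form of a critical structure vanishes. As the Ricci tensor is $J$-invariant, these structures are also fixed points of the symplectic curvature flow of Streets and Tian \cite{ST}. They can be compared with the locally homogeneous static solutions of Pook \cite{Po} and the non-compact four-dimensional ones of Ball \cite{Ba2}.

\

The classification leaves one possibility open.

\begin{question} Can the determinant of the Nijenhuis tensor change sign, for a critical symplectic half-flat structure on a compact manifold?
\end{question}

If it cannot, then Theorem 2 accounts for all compact critical structures. Where $\det S$ is positive one can use the positive eigenvalue in Proposition 2, and where it is negative one can use the negative eigenvalue. However Stokes' formula then leaves a term on the set $\det S=0$, involving the product of $\trho$ with the curvature of the kernel of $S$. We do not know how to control its sign.

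\end{document}
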